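\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Stationary polygons for the first eigenvalue]{A discrete Serrin theorem for the first Dirichlet eigenvalue of polygons with small exterior angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polygons which are critical for the first Dirichlet eigenvalue of the Laplacian under an area constraint. We prove that a critical convex polygon is regular as soon as its exterior angles are smaller than an absolute constant, whatever the number of its sides and the ratios of their lengths. We also show that the square is the only critical quadrilateral, and that a critical convex polygon inherits all the symmetries of its set of normals.
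\end{abstract}

\maketitle

\section{Introduction}

This paper deals with an overdetermined problem for the first Dirichlet eigenvalue $\lambda(\p)$ of a polygon $\p\subset\R^2$. We denote by $u$ a first eigenfunction, so that
\begin{equation}\label{eq:eigen}
-\Delta u=\lambda(\p)u\quad\text{and}\quad u>0\quad\text{in }\p,\qquad u=0\quad\text{on }\partial\p .
\end{equation}

Among planar domains of given area the disc minimizes $\lambda$, by the Faber--Krahn inequality, and it is the only smooth critical point, by Serrin's theorem \cite{Se}. The polygonal version of the first statement was conjectured by P\'olya and Szeg\H{o} \cite{PoSz}. It was recently proved by Cheng, Gui, Hu and Li \cite{CGHL} for convex polygons with many sides, and in full by Wang \cite{Wa} and Li \cite{Li}; see also \cite{BBF} for the torsional rigidity. These results identify the minimizer but do not exclude other critical points. Here we are concerned with the polygonal version of the second statement.

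\medskip

Let $S_1,\ldots,S_N$ be the sides of $\p$ in counterclockwise order, with indices taken modulo $N$. Let $\ell_i$ be the length of $S_i$, let $O_i$ be its midpoint, and let $\beta_i$ be the exterior angle between $S_{i-1}$ and $S_i$. We call $\p$ \emph{stationary} if it is a critical point of $|\p|\lambda(\p)$, seen as a function of the vertices. By Hadamard's formula (see \cite{BB,FV}) this means that, for a suitable normalization of $u$,
\begin{equation}\label{eq:sliding}
\int_{S_i}|\nabla u|^2\dd\mathcal H^1=\ell_i\qquad\text{for all }i,
\end{equation}
which comes from sliding a side, and
\begin{equation}\label{eq:tilting}
\int_{S_i}|\nabla u|^2(x-O_i)\dd\mathcal H^1=0\qquad\text{for all }i,
\end{equation}
which comes from tilting it. Regular polygons satisfy both conditions.

Fragal\`a and Velichkov \cite{FV} proved that a stationary triangle is equilateral. The existence of nonregular stationary polygons with $N\geq4$ is stated as an open question by Bogosel and Bucur \cite[Section~4]{BB}. The expected rigidity is Fragal\`a's \emph{discrete Serrin conjecture}, formulated for both the eigenvalue and the torsional rigidity; see the introduction of \cite{Tor}. That recent preprint treats the torsional rigidity of convex polygons. We do not use it, and we have not compared its method with ours. For the eigenvalue we know of no classification beyond triangles. Our main result is the following.

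\begin{theorem}\label{thm1}
There is an absolute constant $\beta_0>0$ such that every stationary convex polygon with $\max_i\beta_i\leq\beta_0$ is regular.
\end{theorem}

The constant does not depend on $N$, and neither the sides nor the angles are assumed to be comparable with one another. Let $j_0$ be the first zero of the Bessel function $J_0$. Convex sets which almost attain equality in the Faber--Krahn inequality are close to a disc, and hence have small exterior angles. Therefore there is an absolute $\eps>0$ such that \emph{every stationary convex polygon with $|\p|\lambda(\p)\leq\pi j_0^2+\eps$ is regular}.

We also prove two results in which the angles are arbitrary.

\begin{theorem}\label{thm2}
Let $\p$ be a convex polygon satisfying \eqref{eq:sliding}. Every orthogonal map which preserves the set of exterior normals of $\p$ sends $\p$ to a translate of itself. In particular, if $\p$ is equiangular, then it is regular.
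\end{theorem}

\begin{theorem}\label{thm3}
A stationary simple quadrilateral, convex or not, is a square.
\end{theorem}

Theorem~\ref{thm3} answers the question of Bogosel and Bucur for $N=4$. We do not prove the full conjecture. For $N\geq5$, nonconvex polygons are not covered, nor are convex ones with unequal angles and $\max_i\beta_i>\beta_0$. In particular, we do not show that a large number of sides forces small angles. The constant $\beta_0$ is not explicit.

\medskip

The proofs of Theorems~\ref{thm1} and~\ref{thm2} use a hodograph--Legendre transformation. The new independent variables are the direction of $\nabla u$ and the square root of the classical $P$-function $|\nabla u|^2+\lambda u^2$ of Payne and Stakgold \cite{PaSt}. The polygon becomes a cylinder divided into $N$ cells of widths $\beta_i$. Condition \eqref{eq:sliding} turns into a variational inequality, and \eqref{eq:tilting} says that a certain Hamiltonian has the same value in all cells. We move every cell towards a common reference profile and show that the resulting first variation has a sign. An explicit reference shows that most cells are almost equal. The average of the cells, taken as a second reference, then shows that all of them are exactly equal.

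For Theorem~\ref{thm3} we adapt the symmetrization along the diagonals which Bonacini, Cristoferi and Topaloglu \cite{BCT} applied to Riesz-type energies, and the reflection argument of \cite{FV}.

\medskip\noindent\textit{Structure of the paper.}
Section~\ref{sec:hodo} introduces the hodograph variables and contains the proof of Theorem~\ref{thm2}. The estimates of Section~\ref{sec:apriori} are used in Section~\ref{sec:small} to prove Theorem~\ref{thm1}. Quadrilaterals are treated in Section~\ref{sec:quad}, and the explicit reference is computed in Appendix~\ref{sec:model}.

\section{Stationarity conditions in hodograph variables}\label{sec:hodo}

In this section $\p$ is a convex polygon, scaled so that $\lambda(\p)=1$, and \eqref{eq:sliding} holds. We write $\T=\R/2\pi\mathbb Z$ and $e(\theta)=(\cos\theta,\sin\theta)$. For functions of $\theta$ a prime denotes $\partial_\theta$, and $\E$ is the mean over $\T$. Let $e(\alpha_i)$ be the exterior normal to $S_i$, so that $\beta_i=\alpha_i-\alpha_{i-1}$. Let $h$ be the support function of $\p$, and $h_i=h(\alpha_i)$.

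\subsection{The change of variables}
We use the following classical facts. The function $u$ belongs to $C^1(\overline\p)$ and $\nabla u$ vanishes at the vertices \cite{Gr}. It extends analytically across each open side, where $\nabla u\neq0$. The Hessian of $\log u$ is negative definite in $\p$, by \cite{BL} and the constant rank theorem \cite{CF,KL}.

Let $x_0$ be the maximum point of $u$ and $M=u(x_0)$. In $\p\setminus\{x_0\}$ we set
\[
g=|\nabla u|,\qquad \nabla u=-g\,e(\theta),\qquad r=\sqrt{u^2+g^2},\qquad p=\frac ug,\qquad Z=x\cdot e(\theta)+\arctan p .
\]
We also put
\[
W(p)=\tfrac12\,p\arctan p,\qquad G=\frac{\mathrm dW}{\mathrm dp},\qquad m=G(p),\qquad D=-r\partial_r .
\]
Then $G_p=(1+p^2)^{-2}$ and $G(+\infty)=\pi/4$. The concavity of $\log u$ gives
\begin{equation}\label{eq:psmall}
p\leq\operatorname{diam}\p\,/\log(M/u).
\end{equation}
The matrix $A=-\nabla^2u(x_0)$ has trace $M$, so that $MA-A^2=(\det A)\,\mathrm{Id}$. Hence
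\begin{equation}\label{eq:center}
M^2-r^2=\det A\,|x-x_0|^2+O(|x-x_0|^3),\qquad g^2=|A(x-x_0)|^2+O(|x-x_0|^3).
\end{equation}

We parametrize $S_i$ by $\tau=x\cdot e'(\alpha_i)$. On this side $g$ is log-concave, being a limit of log-concave difference quotients. It is analytic and vanishes at the endpoints, so it has exactly one critical point. Its maximum $r_i$ is larger than $1$ by \eqref{eq:sliding}. For $0<r<r_i$ we write $S_i\cap\{g>r\}=(\tau_i^-(r),\tau_i^+(r))$ and $w_i=\tau_i^+-\tau_i^-$. For $r\geq r_i$ we set $w_i=0$.

\begin{proposition}\label{prop:hodo}
The map $x\mapsto(r,\theta)$ is a diffeomorphism of $\p\setminus\{x_0\}$ onto $(0,M)\times\T$ minus the slits $(0,r_i]\times\{\alpha_i\}$. The functions $Z$ and $p$ extend continuously to the slits, with values $h_i$ and $0$, and $Z'(r,\alpha_i\pm)=\tau_i^\pm(r)$ there. Moreover $Z(0+,\cdot)=h$, $Z'=x\cdot e'$, $DZ=p$, and
\begin{equation}\label{eq:hodo}
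Z''+Z=\frac1r(r^2m)_r+\sum_iw_i(r)\,\delta_{\alpha_i},\qquad (r^2m)_r\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa>0$ be the curvature of the level lines of $u$. In the frame $(e,e')$ we have $u_{e'e'}=-\kappa g$, $u_{ee}=\kappa g-u$, and $u_{ee'}=-kg$ for some function $k$. It follows that
\begin{equation}\label{eq:grad}
\nabla\theta=ke+\kappa e',\qquad r\nabla r=g^2(-\kappa e+ke').
\end{equation}
These gradients are orthogonal and nonzero, and $\nabla r\cdot\nabla u>0$. The pair $(u,\theta)$ is a global system of coordinates, and along each curve $\theta=\mathrm{const}$ the function $r$ increases strictly with $u$, up to $M$. As $u\to0$ this curve approaches the face of $\p$ with normal $e(\theta)$. If the face is a vertex, then $r\to0$. If it is $S_i$, then $r\to r_i$, because $\partial_\tau u$ vanishes at interior points arbitrarily close to the maximum point of $g|_{S_i}$. This proves the first assertion.

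When $(r,\theta)$ tends to a point of the $i$-th slit, $x$ can accumulate only at points of $S_i$ where $g=r$. Near $\tau_i^\pm$ the difference $\theta-\alpha_i$ has the sign of $-\partial_\tau u$, which is $\pm$. Next, from $\mathrm du=-g\,e\cdot\mathrm dx$ and $\arctan p=\arcsin(u/r)$ we get $\mathrm dZ=(x\cdot e')\dd\theta-p\dd r/r$. Together with \eqref{eq:psmall}, this gives the first derivatives and the boundary values of $Z$.

Finally, off the slits \eqref{eq:grad} yields $x_\theta\cdot e'=\kappa/(\kappa^2+k^2)=gu_r/r$. Set $\phi=\arctan p$, so that $u=r\sin\phi$ and $m=\frac12(\phi+\sin\phi\cos\phi)$. Then
\[
0\leq\phi+x_\theta\cdot e'=Z''+Z=\phi+\cos\phi\,(r\sin\phi)_r=2m+rm_r .\qedhere
\]
\end{proof}

In particular $Z(r,\cdot)$ is the support function of a convex body $\Omega_r\subset\overline\p$. These bodies decrease with $r$, and $\Omega_1$ touches every side of $\p$.

\subsection{Sliding: a variational inequality}
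We call $(0,M)\times(\alpha_{i-1},\alpha_i)$ the $i$-th \emph{cell}, and the lines $\theta=\alpha_i$ the \emph{walls}. Let $\E_i$ be the mean over $(\alpha_{i-1},\alpha_i)$, and
\[
\la f_1,f_2\ra_i=\E_i\int_0^Mf_1f_2\,r\dd r,\qquad\la f_1,f_2\ra=\E\int_0^Mf_1f_2\,r\dd r ,
\]
with norms $\|\cdot\|_i$ and $\|\cdot\|$. A quantity $X_i$ attached to the cells is seen as a step function of $\theta$, so that $\E X_i=\sum_i\beta_iX_i/2\pi$.

For a function $f$ on $\T$, let $If$ agree with $f$ at all the $\alpha_i$ and solve $(If)''+If=0$ between them. Thus $Ih=h$, and $\chi=I1-1$ is nonnegative. For $r>1$ we define
\[
\rho=\E Z,\qquad z=Z-\rho,\qquad\bar w=\frac1{2\pi}\sum_iw_i,\qquad\nu(r)=\frac1{r^2}\int_r^M\bar w(\tau)\tau\dd\tau,\qquad m_0=\E m-\nu .
\]
For $r<1$ we define $z=Z-h$ and $m_0=0$; here $z$ vanishes on the walls. Averaging \eqref{eq:hodo} gives
\begin{equation}\label{eq:m0}
(r^2m_0)_r=r\rho\quad\text{and}\quad\bar w\leq\rho\qquad\text{for }r>1.
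\end{equation}
Finally, we put
\[
\rho_1=\rho(1+),\qquad m_1=m_0(1+),\qquad\mu=m(1,\cdot)\geq0,\qquad\Lambda=\rho_1\E(\mu\chi)>0 .
\]

A bounded function $\varphi(r,\theta)$ is \emph{admissible} if it is Lipschitz in $\theta$, is absolutely continuous in $r$ on each side of $r=1$ with $D\varphi$ integrable, and vanishes on the walls for $r<1$. We write $[\varphi]=\varphi(1+,\cdot)-\varphi(1-,\cdot)$ and
\[
\mathcal B(\varphi)=\la z',\varphi'\ra-\la z,\varphi\ra+\la m-m_0,D\varphi\ra+m_1\E\varphi(1+,\cdot).
\]

\begin{proposition}\label{prop:weak}
We have $m_1=-\Lambda/\rho_1$, and for every admissible $\varphi$
\begin{equation}\label{eq:weak}
\mathcal B(\varphi)+\frac1{2\pi}\sum_i\int_1^Mw_i\bigl(\varphi(r,\alpha_i)-\varphi(1+,\alpha_i)\bigr)r\dd r=\E\bigl(\mu\,([\varphi]-I[\varphi])\bigr).
\end{equation}
If moreover $Z-\varphi$ is nonincreasing in $r>1$ on each wall, then
\begin{equation}\label{eq:VI}
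\mathcal B(\varphi)\leq\E\bigl(\mu\,([\varphi]-I[\varphi])\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{eq:sliding} reads $\int_0^Mw_ir\dd r=\ell_i/2$. Hence $Q_i=\int_1^Mw_ir\dd r$ equals $\int_0^1(\ell_i-w_i)r\dd r$. The function $\zeta=\int_0^1z\,r\dd r$ vanishes at the $\alpha_i$, and by \eqref{eq:hodo}
\begin{equation}\label{eq:zeta}
\zeta''+\zeta=\mu-\sum_iQ_i\delta_{\alpha_i}.
\end{equation}
Multiplying by $If$ we obtain $\sum_iQ_if(\alpha_i)=\int_\T\mu\,If$. The choice $f=1$ gives the value of $m_1$.

By \eqref{eq:hodo} and \eqref{eq:m0}, inside the cells $r(z''+z)=(r^2(m-m_0))_r$, while for $r>1$ the function $z'$ jumps by $w_i$ across $\theta=\alpha_i$. We multiply by $\varphi$ and integrate by parts. Since $r^2(m-m_0)$ vanishes at $r=0$ and $r=M$, we find
\[
\mathcal B(\varphi)+\frac1{2\pi}\sum_i\int_1^Mw_i\,\varphi(r,\alpha_i)\,r\dd r=\E(\mu[\varphi]).
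\]
The previous identity with $f=[\varphi]$ now gives \eqref{eq:weak}. On the support of $w_i$ we have $Z(\cdot,\alpha_i)=h_i$, and \eqref{eq:VI} follows.
\end{proof}

The choice $\varphi=z$ gives the energy identity
\begin{equation}\label{eq:energy}
\bigl(\|z'\|^2-\|z\|^2\bigr)+\la m-m_0,Dz\ra+\int_1^M\bar w\,(\rho_1-\rho)\,r\dd r=\Lambda .
\end{equation}
The three terms are nonnegative at each level $r$. For the first one this follows from Wirtinger's inequality if $r>1$, and from $\beta_i<\pi$ if $r<1$. For the second one it follows from the monotonicity of $G$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
We mark with a tilde the quantities associated with the image of $\p$. The two polygons have the same walls and the same $M$, $\rho$ and $m_0$. Let $\varphi=z-\tilde z$, so that $[\varphi]=h-\tilde h=I[\varphi]$. Adding \eqref{eq:VI} for $(\p,\varphi)$ and for $(\tilde\p,-\varphi)$ we obtain
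\[
\|\varphi'\|^2-\|\varphi\|^2+\la G(p)-G(\tilde p),p-\tilde p\ra\leq0 .
\]
Hence $p=\tilde p$, and $Z-\tilde Z$ is a first harmonic for $r>1$. As $Z-\tilde Z$ does not depend on $r$, also $h-\tilde h$ is a first harmonic.
\end{proof}

\subsection{Tilting: a conservation law}
Let $\psi$ vanish at the $\alpha_i$ and solve $\psi''+\psi=-h$ between them, and set $L_i=\E_i(\mu\psi)$.

\begin{proposition}\label{prop:ham}
If also \eqref{eq:tilting} holds, then the following number does not depend on $i$:
\[
\la W(p)-m_0p,1\ra_i-\tfrac12\|z'\|_i^2-\tfrac12\|z\|_i^2+2L_i+m_1\E_iz(1+,\cdot).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:center} we have $p\leq C(M-r)^{-1/2}$, so we can define
\[
H_0(\theta)=\int_0^M\Bigl(W(p)-\frac{Z'^2+Z^2}2\Bigr)r\dd r+\frac\pi4M^2Z(M-,\theta)+\frac{h'^2+h^2}4 .
\]
Inside a cell the $\theta$-derivative of the integrand, including the factor $r$, is $-(r^2mZ')_r$ by \eqref{eq:hodo}. Hence $H_0$ is constant there. Across $\theta=\alpha_i$ it jumps by
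\[
-\frac12\int_0^{r_i}\bigl((\tau_i^+)^2-(\tau_i^-)^2\bigr)r\dd r+\frac12\int_{S_i}\tau\dd\tau=\frac12\int_{S_i}(1-g^2)\,\tau\dd\tau=0 .
\]
So $H_0$ is constant on $\T$. By \eqref{eq:m0},
\[
\int_1^Mm_0p\,r\dd r=m_1Z(1,\theta)-\frac\pi4M^2Z(M-,\theta)+\int_1^M\rho Z\,r\dd r .
\]
Therefore, up to an additive constant,
\[
H_0=\int_0^M\Bigl(W(p)-m_0p-\frac{z'^2+z^2}2\Bigr)r\dd r+m_1z(1+,\theta)-(h'\zeta'+h\zeta).
\]
To conclude, we note that $-\E_i(h'\zeta'+h\zeta)=-2\E_i(h\zeta)=2L_i$ by \eqref{eq:zeta}.
\end{proof}

\section{A priori estimates for small exterior angles}\label{sec:apriori}

In this section and in the next one we consider a sequence of stationary convex polygons with $\lambda=1$ and $\max_i\beta_i\to0$. We have to show that they are eventually regular. The index of the sequence is omitted. The constants $C$ and the symbols $O$, $o$, $\asymp$ refer to this sequence, and are uniform in $i$, $r$ and $\theta$.

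Let $\Pi_n$ be the projection onto the frequencies $\pm n$ in $\theta$; we use it only for $r>1$. We place the origin at the Steiner point of $\Omega_1$, so that $\Pi_1z(1+,\cdot)=0$. On each cell we use the coordinate
\[
\sigma=\frac{\theta-\alpha_{i-1}}{\beta_i}-\frac12,\qquad\text{and we set}\qquad q(\sigma)=\frac12\Bigl(\frac14-\sigma^2\Bigr).
\]
By \eqref{eq:m0} we have $-\E(\mu\chi)\leq m_0<\pi/4$. We can therefore define $p_0(r)$ by $G(p_0)=m_0$, and
\[
\gamma=\frac1{1+p_0^2},\qquad a=\gamma\,(p-p_0),\qquad b=z',\qquad r_*=\max_ir_i .
\]

\begin{lemma}\label{lem:conv}
The polygons converge to the disc of radius $j_0$ centered at the origin, $M\to1/J_1(j_0)>4/3$, $r_*\to1$ and $\Lambda\to0$. Where $r\leq1+o(1)$ we have $p=o(1)$ and $Z=j_0+o(1)$. Moreover $\gamma\asymp M-r$, and for every $r$
\begin{equation}\label{eq:harnack}
G_p=(1+o(1))\gamma^2\quad\text{on the convex hull of }p(r,\T)\cup\{p_0(r)\}.
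\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\max\chi$, which tends to $0$. Since $m_1<0$, we have $\Lambda\leq\delta\rho_1\E\mu\leq\delta\rho_1\int_1^M\bar wr\dd r$. For $r>1$ we have $\E(z'^2-z^2)=\rho^2-|\Omega_r|/\pi$ and $\bar w\leq\rho_1$. By \eqref{eq:energy} there is then a level $r>1$ where
\[
\rho_1^{-1}\bigl(\rho^2-|\Omega_r|/\pi\bigr)+\rho_1-\rho\leq\delta\rho_1 .
\]
Hence $|\p|\geq|\Omega_1|\geq\pi(1-3\delta)\rho_1^2$. As $\p$ is circumscribed about $\Omega_1$, its perimeter is at most $2\pi(1+\delta)\rho_1$. By Bonnesen's inequality and $\lambda(\p)=1$, both $\p$ and $\Omega_1$ converge to the stated disc. In particular $\Lambda\to0$.

Rellich's identity and \eqref{eq:sliding} give $\int_\p u^2=|\p|$. Thus $u\to J_0(|x|)/J_1(j_0)$, uniformly and locally smoothly. For the limit function $r$ is a strictly increasing function of $u$, equal to $1$ on the boundary, and $p$ is a function of $r$. Since $r$ increases with $u$ at fixed $\theta$, it follows that $r_*\to1$ and that $u=o(1)$ where $r\leq1+o(1)$. In that region $p=o(1)$ by \eqref{eq:psmall}, and so $Z=j_0+o(1)$.

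On compact subintervals of $(1,1/J_1(j_0))$ the function $p$ converges uniformly to a function of $r$. Near $x_0$, \eqref{eq:center} gives $p^2(M^2-r^2)=M^2+o(1)+O(|x-x_0|)$. Therefore $1+p^2\asymp(M-r)^{-1}$, and the ratio of two values of $1+p^2$ at the same level $r$ is $1+o(1)$. Finally, $p_0=o(1)$ for $r\leq r_*$ by \eqref{eq:m0}, while for $r>r_*$ we have $m_0=\E m$ and hence $p_0\in p(r,\T)$.
\end{proof}

In particular $\chi=(1+o(1))\beta_i^2q$ and $\psi=(j_0+o(1))\chi$. Hence $L_i\geq0$ and $\E L_i=(1+o(1))\Lambda$. We set $\widetilde W(p)=W(p)-W(p_0)-m_0(p-p_0)\geq0$. By Proposition~\ref{prop:ham}, the number
\begin{equation}\label{eq:H}
H=\la\widetilde W(p),1\ra_i-\tfrac12\|b\|_i^2-\tfrac12\|z\|_i^2+2L_i+m_1\E_iz(1+,\cdot)
\end{equation}
is the same for all cells.

\begin{lemma}\label{lem:energy}
We have $\|a\|^2+\|b\|^2\leq(1+o(1))\Lambda$, $\max_i\|z\|_i^2=o(\Lambda)$ and $H\asymp\Lambda$. Moreover
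\begin{equation}\label{eq:H2}
H=\bigl(\tfrac12+o(1)\bigr)\|a\|_i^2-\tfrac12\|b\|_i^2+2L_i+o(\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
The last integral in \eqref{eq:energy} equals $\int_1^M\nu\,\E p\,r\dd r$, and $\E(m-m_0)=\nu$ for $r>1$. Since $p_0\geq-C\Lambda$ and $\nu=o(1)$, we get
\begin{equation}\label{eq:energy2}
\|b\|^2-\|z\|^2+\la m-m_0,p-p_0\ra=\Lambda-\int_1^M\nu p_0\,r\dd r\leq(1+o(1))\Lambda .
\end{equation}
By \eqref{eq:harnack} the scalar product is $(1+o(1))\|a\|^2$. Thus $\|a\|^2\leq C\Lambda$.

Fix $n\geq1$. Let $\varphi=\Pi_nz(\max\{r,r_*\},\cdot)$ for $r>1$, and $\varphi=0$ for $r<1$. The oscillation of $\Pi_nz$ in $r\in(1,r_*)$ is at most $C\sqrt{r_*-1}\,\|a\|=o(\sqrt\Lambda)$. In \eqref{eq:weak} the sum vanishes. The right-hand side is $o(\Lambda)$, because $|f-If|\leq\chi\sup|f''+f|$ and $z(r_*,\cdot)=o(1)$. Using \eqref{eq:harnack} we obtain
\[
(n^2-1)\la z,\varphi\ra+\|\gamma D\varphi\|^2=o(\Lambda).
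\]
For $n\geq2$ this gives $\|\Pi_nz\|^2=o(\Lambda)$. For $n=1$ the same conclusion follows from $\Pi_1z(1+,\cdot)=0$ and Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_1^M(f-f(1))^2\dd r\leq4\int_1^M(M-r)^2f_r^2\dd r .
\end{equation}
By \eqref{eq:energy2}, the frequencies larger than $n$ contribute at most $C\Lambda/n^2$ to $\|z\|^2$. The region $r<1$ contributes $o(\Lambda)$, by Poincar\'e's inequality in each cell. So $\|z\|^2=o(\Lambda)$, and \eqref{eq:energy2} gives the first claim. The second one follows from
\begin{equation}\label{eq:sob}
\sup_\theta\int_0^Mf^2r\dd r\leq\|f\|^2+C\|f\|\,\|f'\| .
\end{equation}
Now \eqref{eq:H} gives \eqref{eq:H2}, and averaging \eqref{eq:H2} gives $H\asymp\Lambda$.
\end{proof}

The next estimate will control the traces of $a$ on the walls.

\begin{lemma}\label{lem:H1}
We have $\E\int_1^M|a'|^2\dd r\leq C\Lambda^{1/3}$.
\end{lemma}

\begin{proof}
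Let $f=m-m_0$ and $X=Z'$, for $r>1$. We have $\E f=\nu$ and $|f|\leq C|a|$, so $\int_1^M\nu^2\leq C\Lambda$. Since $\nu$ is uniformly Lipschitz and $\nu(M)=0$, this implies $\nu(1)\leq C\Lambda^{1/3}$.

Off the slits $X'=rf_r+2f-z$ and $X_r=-p'/r$, whence
\[
f_rX'-f'X_r\geq G_p\,|p'|^2/r-(2f-z)^2/4 .
\]
The integral of the last term is $O(\Lambda)$. It is thus enough to bound from above the integral of $\mathrm df\wedge\mathrm dX$ over $\{1<r<R\}$, as $R\to M$. We apply Stokes' theorem in the original variables, where this region is piecewise smooth and $f$, $X$ are $C^1$ up to its boundary.

The curve $r=R$ contributes $\int fX'\dd\theta$. This tends to $0$, because $f\to0$ and $X'\geq-C$ has mean zero. The arcs $r=1$ contribute $-\int fX'\dd\theta\leq C\nu(1)$, because there $f\geq0$ and $X'\geq-C$. On the sides $X=\tau$ and $|f|=|m_0(g)|\leq C(\Lambda+g-1)$. Their contribution is at most $C\Lambda+C\sum_iQ_i\leq C(\Lambda+\nu(1))$.
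\end{proof}

\section{Overdetermined problem for small exterior angles}\label{sec:small}

Through the coordinates $(r,\sigma)$, functions on any cell are elements of the same Hilbert space $L^2(r\dd r\dd\sigma)$, whose norm is $\|\cdot\|_i$. Conversely, a function of $(r,\sigma)$ defines a function on the whole cylinder.

\subsection{An inequality on a single cell}
For $s>0$, which will be the relative width of a cell, we set
\[
\xi=s^2-1,\qquad d=\frac{\xi^2}{1+s^2},\qquad t=\frac{\xi}{\max\{1,s^2\}},\qquad\omega=s^2(1-t).
\]
Thus $\omega=1$ for $s\geq1$ and $\omega=1-\xi^2$ for $s\leq1$. The quantities $t$ and $\omega/s$ are bounded, and $t^2+(1-\omega)+(s-1)^2\leq Cd$.

A \emph{reference} consists of three elements $\hat a$, $\hat a_w$, $\hat b$ of the Hilbert space and a number $\hat L>0$ such that, up to errors $o(\hat L)$,
\begin{equation}\label{eq:ref}
\|\hat a\|^2+\|\hat b\|^2\leq\hat L,\qquad\la\hat a,\hat a-\hat a_w\ra+\|\hat b\|^2=\hat L,\qquad\|\hat a_w\|^2\leq\tfrac12\hat L .
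\end{equation}
For arbitrary $a$, $b$ and $s$ we then define
\begin{align*}
\mathcal L&=\hat L-\tfrac14\bigl(\|a\|^2-\|\hat a\|^2\bigr)+\tfrac14\bigl(\|b\|^2-\|\hat b\|^2\bigr),\\
\mathcal F&=\la a,\,a-\hat a+(1-\omega)(\hat a-\hat a_w)\ra+\la b,\,b-\tfrac\omega s\hat b\ra-t\mathcal L,\\
\mathcal G&=\la\hat a,a-\hat a\ra+\la\hat b,sb-\hat b\ra-\xi\hat L .
\end{align*}
Their values on the $i$-th cell are denoted by $\mathcal L_i$, $\mathcal F_i$, $\mathcal G_i$.

\begin{lemma}\label{lem:cell}
Far enough along the sequence, for all $a$, $b$ and $s$,
\[
\mathcal F-\mathcal G\geq\tfrac14\|a-\hat a\|^2+\tfrac13\|b-\hat b\|^2+\tfrac1{23}\hat Ld .
\]
\end{lemma}

\begin{proof}
Let $X=a-\hat a$, $Y=b-\hat b$ and $k=\omega/s+s-2$. Expanding, we find
\begin{align*}
\mathcal F-\mathcal G={}&\bigl(1+\tfrac t4\bigr)\|X\|^2+\la(1-\omega)(\hat a-\hat a_w)+\tfrac t2\hat a,X\ra+\bigl(1-\tfrac t4\bigr)\|Y\|^2-\bigl(k+\tfrac t2\bigr)\la\hat b,Y\ra\\
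&+(1-\omega)\la\hat a,\hat a-\hat a_w\ra-k\|\hat b\|^2+(\xi-t)\hat L .
\end{align*}
Below, the errors in \eqref{eq:ref} are multiplied by $O(d)$. So we may ignore them, provided we obtain the constant $\frac1{22}$.

\emph{Case $s\geq1$.} Here $\xi-t=s^2t^2\geq d$, $k=(s-1)^2/s\leq s^2t^2/4$ and $0\leq k+t/2\leq st$. We absorb the two linear terms by Young's inequality, spending $\frac12\|X\|^2$ and $\frac25\|Y\|^2$. The remaining constant term is at least
\[
s^2t^2\bigl(\hat L-\tfrac18\|\hat a\|^2-\tfrac78\|\hat b\|^2\bigr)\geq\tfrac18\hat Ld .
\]

\emph{Case $s\leq1$.} Let $v=-t=1-s^2$. Then $1-\omega=v^2\geq d$ and $k=-cv^2$, with $c=(s+2)/(s+1)^2\in[\frac34,2]$. By \eqref{eq:ref} the inequality
\[
\|v(\hat a-\hat a_w)-\tfrac12\hat a\|^2\leq\tfrac32\hat L-\|\hat b\|^2
\]
holds for $v=0$ and $v=1$, and by convexity it holds in between. We now spend $\frac12\|X\|^2$ and $(\frac23+\frac v4)\|Y\|^2$. The remaining constant term is at least
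\[
v^2\Bigl(\frac{\hat L}4+\Bigl(c-\frac12-\frac{(cv+1/2)^2}{8/3+v}\Bigr)\|\hat b\|^2\Bigr).
\]
For fixed $c$ the last fraction increases with $v$. So the coefficient of $\|\hat b\|^2$ is at least $c-\frac12-\frac3{11}(c+\frac12)^2$, which is at least $-\frac9{44}$ on $[\frac34,2]$. Since $\frac14-\frac9{44}=\frac1{22}$, the proof is complete.
\end{proof}

\subsection{Asymptotic regularity via an explicit reference}
Let $a^0$, $a^0_w$, $b^0$, $B^0$, $\nu^0$ and $L^0$ be as in Appendix~\ref{sec:model}. We define $\beta_*>0$ by
\[
j_0^2\beta_*^3\bigl(\tfrac12\|a^0\|_0^2-\tfrac12\|b^0\|_0^2+2L^0\bigr)=H ,
\]
so that $\beta_*^3\asymp\Lambda$. With $y=\beta_*^{-1}\log r$, we set
\[
a^*=j_0\beta_*\gamma a^0,\quad a_w^*=j_0\beta_*\gamma a_w^0,\quad b^*=j_0\beta_*b^0,\quad B^*=j_0\beta_*^2B^0,\quad L^*=j_0^2\beta_*^3L^0 .
\]
These functions decay exponentially in $|y|$, and $r$, $\gamma$ tend to $1$ for bounded $y$. By Lemma~\ref{lem:model}, $(a^*,a^*_w,b^*,L^*)$ is therefore a reference.

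\begin{proposition}\label{prop:asym}
With $s_i=\beta_i/\beta_*$ we have $\|a-a^*\|^2+\|b-b^*\|^2+\Lambda\,\E d_i=o(\Lambda)$.
\end{proposition}

\begin{proof}
By \eqref{eq:m0} and $m_1=O(\beta_*^3)$,
\begin{equation}\label{eq:p0}
p_0=j_0\beta_*(y+o(1))\quad\text{for bounded }y>0,\qquad p_0\geq0\quad\text{for }y\geq1.
\end{equation}
We use \eqref{eq:VI} with $\varphi=z-v(r)-\omega_iB^*$. Here $v=0$ for $r<1$, $v(1+)=0$, and $D(\rho+v)=(p_0+j_0\beta_*a_w^0)_+$ for $r>1$. On the walls $Z-\varphi=\rho+v$ is nonincreasing, as required. By \eqref{eq:p0} and $a_w^0\geq-y_+$, the negative part of $p_0+j_0\beta_*a_w^0$ has norm $o(\sqrt\Lambda)$. Up to such an error,
\[
\gamma D\varphi=a-a^*+(1-\omega_i)(a^*-a_w^*),\qquad\text{while}\qquad\varphi'=b-\frac{\omega_i}{s_i}b^* .
\]
The other two terms of $\mathcal B(\varphi)$ are $o(\Lambda)$, by Lemma~\ref{lem:energy} and $\la z,v\ra=0$. Furthermore
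\[
[\varphi]-I[\varphi]=\rho_1\chi-\omega_ij_0\beta_*^2q=(t_i+o(1))\psi .
\]
By \eqref{eq:H2} and the choice of $\beta_*$ we have $\E|L_i-\mathcal L_i|=o(\Lambda)$. So \eqref{eq:VI} and \eqref{eq:harnack} give
\begin{equation}\label{eq:F1}
\E\mathcal F_i\leq o(\Lambda).
\end{equation}

Next we apply \eqref{eq:modelweak}, on the $i$-th cell, to the function equal to $z$ for $r<1$ and to $Z+\int_1^rp_0(\tau)\dd\tau/\tau$ for $r>1$. We stop the integration at $r=4/3$, which produces an exponentially small error. For this function
\[
\varphi_\sigma=\beta_ib,\qquad-\varphi_y=\beta_*(p-p_0),\qquad[\varphi]-\bar\varphi(0+)=h-\bar h_i,
\]
where $\bar h_i=\frac12(h_{i-1}+h_i)$. The even part in $\sigma$ of $h-\bar h_i$ is $\bar h_i\chi$. We multiply \eqref{eq:modelweak} by $j_0\beta_*$ and use $p\geq0$, \eqref{eq:p0} and \eqref{eq:modelid}. The result is
\[
\la a^*,a\ra_i+s_i\la b^*,b\ra_i\geq s_i^2L^*-\bigl(L^*-\|a^*\|^2-\|b^*\|^2\bigr)-o(1)\bigl(\Lambda(1+s_i^2)+\|a\|_i^2+\|b\|_i^2\bigr).
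\]
Since $s^2\leq C(1+d)$, it follows that $\E\mathcal G_i\geq-o(\Lambda)(1+\E d_i)$. We conclude by \eqref{eq:F1} and Lemma~\ref{lem:cell}.
\end{proof}

\subsection{Regularity via averaging of the cells}
If a function $f$ has restrictions $f_i(r,\sigma)$ to the cells, we define its average by
\[
\hat f(r,\sigma)=\sum_i\frac{\beta_i}{2\pi}\,\frac{f_i(r,\sigma)+f_i(r,-\sigma)}2 .
\]
This defines $\hat z$, $\hat p$ and $\hat a$. Notice that, at each level $r$, the difference $f-\hat f$ is orthogonal to all even functions of $\sigma$. A subscript $w$ denotes the trace at $\sigma=\pm\frac12$. We also set
\[
\hat\beta^2=\E\beta_i^2,\qquad\hat h=\E\bar h_i,\qquad\hat b=\hat\beta^{-1}\partial_\sigma\hat z,\qquad B=\hat z-\hat z_w .
\]
Then $\gamma DB=\hat a-\hat a_w$, and $[B]$ is the average of $\bar h_i\chi$. From now on $s_i=\beta_i/\hat\beta$, so that $\E\xi_i=0$. We measure the distance from regularity by
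\[
\mathcal D_i=\|a-\hat a\|_i^2+\|b-\hat b\|_i^2+\Lambda d_i,\qquad\mathcal D=\E\mathcal D_i .
\]
All the errors must now be $o(\mathcal D)$, and not merely $o(\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: the average is a reference.}
By Proposition~\ref{prop:asym} we have $\hat\beta/\beta_*\to1$, $\E d_i\to0$, and $\|\hat a-a^*\|+\|\hat b-b^*\|=o(\sqrt\Lambda)$. In the region $r>1$, Lemma~\ref{lem:H1} gives $\|\partial_\sigma\hat a\|^2\leq C\hat\beta^2\Lambda^{1/3}\leq C\Lambda$, and the same bound holds for $a^*$. In the region $r<1$ both $\hat a_w$ and $a^*_w$ vanish. The trace inequality $\|f_w\|^2\leq\|f\|^2+2\|f\|\|\partial_\sigma f\|$ then yields $\|\hat a_w-a_w^*\|=o(\sqrt\Lambda)$. We define $\hat L$ by
\begin{equation}\label{eq:Lhat}
H=\la\widetilde W(\hat p),1\ra-\tfrac12\|\hat b\|^2-\tfrac12\|\hat z\|^2+2\hat L .
\end{equation}
Then $\hat L=L^*+o(\Lambda)$, and $(\hat a,\hat a_w,\hat b,\hat L)$ is a reference. By construction
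\begin{equation}\label{eq:G2}
\E\mathcal G_i=0 .
\end{equation}
We also record that $\|\hat z\|=o(\sqrt\Lambda)$ and $\|B\|\leq\hat\beta\|\hat b\|=o(\sqrt\Lambda)$.

\smallskip
\emph{Step 2: the terms of order zero.} We claim that
\begin{equation}\label{eq:low}
\|z-\hat z\|^2\leq\tfrac14\|b-\hat b\|^2+o(\mathcal D).
\end{equation}
Let $f(\sigma)$ be even, and put $\Phi(\beta^2)=\int f\cos\beta\sigma\dd\sigma\big/\int\cos\beta\sigma\dd\sigma$. Then $\E(f\,e)=\E\bigl((\Phi(\beta_i^2)-\Phi(\hat\beta^2))\,e\bigr)$. Since $\E|\xi_i|\leq\sqrt{2\E d_i}$ and $\hat\beta^3\asymp\Lambda$, this shows that
\begin{equation}\label{eq:pattern}
|\Pi_1f|\leq C\hat\beta^2\,\E|\xi_i|\,\|f\|_{L^2(\mathrm d\sigma)}=o(\sqrt{\mathcal D})\,\|f\|_{L^2(\mathrm d\sigma)} .
\end{equation}
In particular $\Pi_1(z-\hat z)=o(\sqrt{\mathcal D})$ at $r=1+$, and hence on $(1,r_*)$, because $r_*\to1$. For $r>r_*$, equation \eqref{eq:hodo} and $m(M-,\cdot)=\pi/4$ give $\Pi_1m=0$. By \eqref{eq:harnack}, and by \eqref{eq:pattern} applied to $\gamma^{-1}(G(\hat p)-m_0)$, the function $\Pi_1(a-\hat a)$ has norm $o(\sqrt{\mathcal D})$ in this region. Now \eqref{eq:hardy} gives $\|\Pi_1(z-\hat z)\|^2=o(\mathcal D)$.

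Consider $\tilde z=z-\hat z+(1-s_i)B$. It satisfies $\tilde z'=b-\hat b$ and $\|\tilde z-(z-\hat z)\|^2=o(\mathcal D)$. For $r>1$ its frequencies $0$ and $\pm1$ have norm $o(\sqrt{\mathcal D})$, and for $r<1$ it vanishes on the walls. This proves \eqref{eq:low}. By \eqref{eq:sob} applied to $\tilde z$, and since $\E|t_i|\to0$, we also have the first of the estimates
\begin{equation}\label{eq:low2}
\E\bigl(|t_i|\,\|z-\hat z\|_i^2\bigr)=o(\mathcal D),\qquad\E\,|(z-\hat z)(1\pm,\cdot)|^2\leq C\mathcal D .
\end{equation}
The second one is the trace inequality in $r$.

\smallskip
\emph{Step 3: the conservation law.} By \eqref{eq:harnack},
\[
\la\widetilde W(p)-\widetilde W(\hat p),1\ra_i=\tfrac12\bigl(\|a\|_i^2-\|\hat a\|^2\bigr)+o(1)\bigl(\sqrt{\Lambda\mathcal D_i}+\mathcal D_i\bigr).
\]
We subtract \eqref{eq:Lhat} from \eqref{eq:H}, noting that $\E_i\hat z(1+,\cdot)=0$. Using $\Lambda t_i^2\leq C\mathcal D_i$, \eqref{eq:low} and \eqref{eq:low2}, we obtain
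\begin{equation}\label{eq:LL}
\E\,|t_i(L_i-\mathcal L_i)|=o(\mathcal D).
\end{equation}

\smallskip
\emph{Step 4: adjusting the jump.} Let $\eta_i=|h_{i-1}-\hat h|+|h_i-\hat h|$, which is $o(1)$ and is comparable to the $L^2(\mathrm d\sigma)$ norm of $h-\hat hI1$ on the $i$-th cell. We have
\[
h-\hat hI1=[z-\hat z]+[B]-\hat h\chi,\qquad|[B]-\hat h\chi|\leq C\hat\beta^2(|\xi_i|+\E|\xi_i|).
\]
Since $\hat\beta^2\xi_i^2=(\hat\beta^2+\beta_i^2)d_i=o(d_i)$, \eqref{eq:low2} gives $\Lambda\,\E\eta_i^2=o(\mathcal D)$. We call a cell \emph{good} if $|\xi_i|\leq\frac12$ and \emph{bad} otherwise. On bad cells $1+|\xi_i|\leq Cd_i$. Treating the two kinds separately, we find
\begin{equation}\label{eq:eta}
\Lambda\,\E\bigl(\eta_i^2+\eta_i|\xi_i|\bigr)=o(\mathcal D).
\end{equation}

On bad cells we set $\eps_i=0$. On good cells we define $\eps_i(\sigma)$ by
\[
\hat h\chi-(\omega_i+\eps_i)[B]=t_i\psi .
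\]
There are smooth functions $c_0$, $c_1$ of $(\beta^2,\sigma)$, equal to $1$ at $\beta=0$, such that
\begin{gather*}
\chi=\beta_i^2q\,c_0(\beta_i^2,\sigma),\qquad\psi=\beta_i^2q\bigl(\hat hc_1(\beta_i^2,\sigma)+O(\eta_i)\bigr),\\
[B]=\hat\beta^2q\bigl(\hat hc_0(\hat\beta^2,\sigma)+O(\E\eta_i|\xi_i|)+o(\E d_i)\bigr).
\end{gather*}
The remainders are measured in $C^1[-\frac12,\frac12]$. The last formula follows from Taylor's formula, because $\E\xi_i=\E(\bar h_i-\hat h)=0$. Recalling that $\omega=s^2(1-t)$ and $t=\xi+O(\xi^2)$, we deduce that on good cells
\begin{equation}\label{eq:eps}
\eps_i=\xi_ic_2+o(d_i+\E d_i)+O\bigl(\eta_i|\xi_i|+\E\eta_i|\xi_i|\bigr),
\end{equation}
where $c_2(\sigma)=o(1)$ does not depend on $i$. The sum of $\beta_i\xi_i$ over the good cells is the opposite of the sum over the bad ones, and hence is $O(\E d_i)$. So \eqref{eq:eta} and \eqref{eq:eps} give
\begin{equation}\label{eq:eps2}
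\Lambda\Bigl\|\sum_i\beta_i\eps_i\Bigr\|_{C^1}+\Lambda\,\E\|\eps_i\|_{C^1}^2=o(\mathcal D).
\end{equation}

\smallskip
\emph{Conclusion.} We use \eqref{eq:VI} with
\[
\varphi=z-\hat z+(1-\omega_i-\eps_i)B .
\]
This is allowed, since on the walls $Z-\varphi=\rho+\hat z_w$ is an average of the nonincreasing functions $Z(\cdot,\alpha_i)$. We have $[\varphi]-I[\varphi]=\hat h\chi-(\omega_i+\eps_i)[B]$. This equals $t_i\psi$ on good cells. On bad cells it equals $(t_i+o(1))\psi$, and there $0\leq L_i\leq C(\Lambda+\|b\|_i^2)\leq C\mathcal D_i$ by \eqref{eq:H2}. In view of \eqref{eq:LL},
\begin{equation}\label{eq:final}
\mathcal B(\varphi)\leq\E(t_i\mathcal L_i)+o(\mathcal D).
\end{equation}

We now evaluate the left-hand side, starting with $\mathcal B(\eps_iB)$. If in this expression we replace $b/s_i$, $z$ and $m$ by $\hat b$, $\hat z$ and $G(\hat p)$, we obtain a linear functional of $\sum_i\beta_i\eps_i\in C^1$ with norm $O(\Lambda)$. The replacement costs at most $C(\mathcal D\Lambda\,\E\|\eps_i\|_{C^1}^2)^{1/2}$. Hence $\mathcal B(\eps_iB)=o(\mathcal D)$ by \eqref{eq:eps2}.

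Next, by orthogonality, $\E(z-\hat z)(1+,\cdot)=0$, $\la z,z-\hat z\ra=\|z-\hat z\|^2$, and
\[
\la m-m_0,p-\hat p\ra=\la G(p)-G(\hat p),p-\hat p\ra=\la a,a-\hat a\ra+o(\mathcal D).
\]
Finally, $0\leq1-\omega_i\leq\min\{1,Cd_i\}$. So in the terms containing $(1-\omega_i)B$ we may replace $m-m_0$ by $\gamma a$, and drop those without derivatives, with an error $o(\mathcal D)$. Therefore \eqref{eq:final} and \eqref{eq:low} give
\[
\E\mathcal F_i\leq\|z-\hat z\|^2+o(\mathcal D)\leq\tfrac14\|b-\hat b\|^2+o(\mathcal D).
\]
Comparing this with \eqref{eq:G2} and Lemma~\ref{lem:cell}, we obtain $\mathcal D\leq o(\mathcal D)$. Thus $\mathcal D=0$ far enough along the sequence. Then all the $\beta_i$ are equal, and so are all the $h_i$ by \eqref{eq:eta}. This means that $\p$ is regular.
\end{proof}

\section{Stationary quadrilaterals}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $P_1,\ldots,P_4$ be the vertices, and suppose first that $P_4$ is reflex. The diagonal $P_2P_4$ lies in $\p$, and we may assume that the angle $P_1P_4P_2$ is obtuse. Let $O$ be the midpoint of $P_1P_4$. The perpendicular bisector of this side meets $P_1P_2$ at a point $E$. Let $R$ be the reflection across it, and let $T$ be the triangle $P_1OE$. Both $T$ and $R(T)$ lie in the triangle $P_1P_2P_4$.

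The function $u\circ R-u$ solves the equation in \eqref{eq:eigen} in $T$. It vanishes on $P_1O$ and $OE$, and it is positive inside $P_1E$. Since $\lambda(T)>\lambda(\p)$, it is positive in $T$. Hopf's lemma then gives $|\nabla u|\circ R>|\nabla u|$ inside $P_1O$, which contradicts \eqref{eq:tilting}. Hence $\p$ is convex.

Choose Cartesian coordinates $(x,y)$, and write the nonempty sets $\{x:u(x,y)>\tau\}$ as intervals $(c-l,c+l)$, where $c$ and $l$ depend on $(y,\tau)$. For $t\in[0,2]$, let $u_t$ be the function whose level intervals have endpoints $x_\pm=(1-t)c\pm l$. This is the continuous Steiner symmetrization of \cite{PoSz}; see also \cite{Br}. The function $u_t$ is equimeasurable with $u$. It belongs to $H^1_0(\p_t)$, where $\p_t$ is obtained by moving the horizontal chords of $\p$ in the same way. We have
\[
\int|\nabla u_t|^2=\sum_\pm\iint\frac{1+(\partial_yx_\pm)^2}{|\partial_\tau x_\pm|}\dd y\dd\tau .
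\]
This function of $t$ has the same value at $0$ and at $2$, and it is strictly convex unless $c$ is constant. So either $\p$ has a vertical axis of symmetry, or $\lambda(\p_t)\leq\lambda(\p)-\delta t$ for some $\delta>0$ and all small $t$.

If a diagonal is horizontal, then $\p_t$ is a smooth family of quadrilaterals of equal area, and stationarity excludes the second alternative. Applying this to both diagonals, we see that $\p$ is a rhombus. If now a side is horizontal, then $\p_t$ is a family of parallelograms, and the same argument shows that $\p$ is a rectangle.
\end{proof}

\appendix
\section{The model cell}\label{sec:model}

On the strip $\{(y,\sigma):y\in\R,\ |\sigma|\leq\frac12\}$ we define
\[
U+\mathrm iV=\frac1\pi\operatorname{arsinh}\Bigl(\frac12\mathrm e^{\pi(y+\mathrm i\sigma)}\Bigr),\qquad a^0=U-y_+,\qquad b^0=V-\sigma\mathbf 1_{\{y>0\}} .
\]
Here $U\geq0$ is even in $\sigma$ and $V$ is odd. The functions $a^0$ and $b^0$ decay exponentially as $|y|\to\infty$, and $\partial_\sigma a^0\in L^2$. We put
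\[
a_w^0=a^0(\cdot,\tfrac12),\qquad B^0=\int_{-1/2}^\sigma b^0,\qquad L^0=\int_{-1/2}^{1/2}U(0,\sigma)q(\sigma)\dd\sigma .
\]
The Cauchy--Riemann equations give $b^0_\sigma=a^0_y$ and $-B^0_y=a^0-a_w^0$ for $y\neq0$. The function $B^0$ vanishes at $\sigma=\pm\frac12$, and its jump across $y=0$ is $q$.

On the wall $\sigma=\frac12$ we have $U=0$ and $V\leq\frac12$ for $y\leq\pi^{-1}\log2$. For larger $y$ we have $V=\frac12$ and $\mathrm e^{\pi y}=2\cosh\pi U$. Hence the function $\nu^0(y)=\int_y^\infty(1-2V(\cdot,\frac12))$, $y>0$, is nonnegative with compact support, and on this support $a_w^0=-y$. We denote by $\|\cdot\|_0$ the norm of $L^2(\mathrm dy\dd\sigma)$.

\begin{lemma}\label{lem:model}
Let $\varphi$ be bounded and absolutely continuous on each side of $y=0$, and let it vanish at $\sigma=\pm\frac12$ for $y<0$. If $\bar\varphi(y)$ is the mean of its two traces, then, whenever the integrals converge,
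\begin{equation}\label{eq:modelweak}
\iint(b^0\varphi_\sigma-a^0\varphi_y)=\int_{-1/2}^{1/2}U(0,\sigma)\bigl([\varphi]-\bar\varphi(0+)\bigr)\dd\sigma-\int_0^\infty\nu^0\bar\varphi_y\dd y .
\end{equation}
Moreover
\begin{equation}\label{eq:modelid}
\|a^0\|_0^2+\|b^0\|_0^2=L^0-\int_0^\infty\nu^0y\dd y,
\end{equation}
and $(a^0,a_w^0,b^0,L^0)$ satisfies \eqref{eq:ref} without errors.
\end{lemma}

\begin{proof}
We multiply $b^0_\sigma=a^0_y$ by $\varphi$ and integrate by parts. The choice $\varphi=\mathbf 1_{\{y>0\}}$ shows that $\nu^0(0)=\int U(0,\sigma)\dd\sigma$, and then \eqref{eq:modelweak} follows in general. Taking $\varphi=B^0$ gives the second relation in \eqref{eq:ref}. Taking $\varphi=B^0-\int_0^ya_w^0$ gives \eqref{eq:modelid}, and hence the first relation.

For the third one, notice that $\int q\cos((2n+1)\pi\sigma)\dd\sigma=2(-1)^n/((2n+1)\pi)^3$ has the sign of the corresponding Taylor coefficient of $\operatorname{arsinh}$. Keeping only the first term of the series, we get $L^0\geq\pi^{-4}$. On the wall $\int_0^\infty(y-U)^2\dd(y-U)=0$, and therefore
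\[
\|a_w^0\|_0^2=\int(y-U)^2\dd U=\frac1{2\pi^3}\int_0^1\frac{\log^2(1+\tau)}\tau\dd\tau=\frac1{8\pi^3}\sum_{n\geq1}\frac1{n^3}<\frac1{2\pi^4}.\qedhere
\]
\end{proof}

\end{document}
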